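# Query Answering with Global and Local Cardinality Constraints: A Dichotomy, and Decidability up to Any Tolerance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The description logic $\mathcal{ALCSCC}^{++}$ can compare the number of role successors of an individual with the overall size of a concept, and conjunctive query entailment in this logic is undecidable. We determine which of its constraints are responsible. Add any finite set of Presburger constraint schemas to $\mathcal{ALCOQ}$ with qualified role inclusions and role disjointness. If no schema mixes local and global counts, or if all schemas have a certain Horn form, then query entailment is 2ExpTime-complete, even with arbitrary global constraints. In every other case it is undecidable, for one fixed query with three variables. We then show that this undecidability depends on exact counting. For the full logic and every $\varepsilon>0$, an algorithm either confirms that the query is entailed, or shows that it fails in some model after each individual has lost at most an $\varepsilon$-fraction of its links of each kind.

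## 1 Introduction

Description logics (DLs) record what is known about an application domain, and conjunctive queries (CQs) ask what follows from it. Much of this knowledge is numerical. In an ontology about a conference, the concept
$$\mathit{sat}(|\mathit{review}\cap\mathit{Positive}|=|\mathit{review}\cap\mathit{Negative}|)$$
describes the papers with a tied vote. Its constraint is *local*, since it counts only role successors of the individual at hand. The statement $|\mathit{Submission}|\ge 4\cdot|\mathit{Accepted}|$ is *global*, since it counts only instances of concepts. The concepts
$$\mathit{sat}(\mathit{Submission}\subseteq\mathit{read})\qquad\text{and}\qquad \mathit{sat}(2\cdot|\mathit{Submission}\cap\mathit{read}|>|\mathit{Submission}|)$$
describe the people who have read all submissions and most submissions. They *mix* the two kinds of counting.

Baader [2] introduced the DL $\mathcal{ALCSCC}$, which has arbitrary local Presburger constraints, and Baader and Ecke [4] introduced boxes of global ones (ECBoxes). Baader, Bednarczyk and Rudolph [3] allowed free mixing in $\mathcal{ALCSCC}^{++}$. They showed that satisfiability is NExpTime-complete but CQ entailment is undecidable. They recovered decidability by giving up all mixing, and also all global constraints outside a restricted class (ERCBoxes). Bednarczyk [6] extended that result to unions of CQs (UCQs). These results leave open whether either sacrifice is necessary, and whether queries can be answered at all under statements like "most submissions".

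Some individual points of the boundary are known. Querying is undecidable for full two-variable logics and for DLs with role negation [18, 19]. It is decidable with nominals and functional roles [13], and concept products, which express "all submissions", have been added to DLs and to guarded rules [20, 9]. With inverse roles, satisfiability is decidable for local Presburger constraints and undecidable for mixed ones [3, 7, 8].

The present paper answers the questions above with two theorems.

The first is a dichotomy in the style of Schaefer [22]. Above a base logic that slightly extends $\mathcal{ALCHOQ}$, there are exactly two maximal fragments of $\mathcal{ALCSCC}^{++}$ with decidable CQ entailment, and both are 2ExpTime-complete (Theorems 8 and 16). One is $\mathcal{ALCSCC}$ with unrestricted ECBoxes, so the restriction to ERCBoxes is not needed for decidability. The other has ECBoxes, modulo counting and Horn inclusions between roles, and it permits mixing. For example, "tied vote" and "all submissions" are each harmless, but their schemas together cause undecidability. The schema "most" causes undecidability by itself.

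The second theorem concerns the whole of $\mathcal{ALCSCC}^{++}$. Statistical figures are rarely exact, so it is natural to ask for answers that survive the loss of a small fraction of each individual's links. For every tolerance, one can algorithmically separate such robustly entailed queries from queries that are not entailed (Theorem 22). As a consequence, the critical percentage above which a query becomes entailed is a computable real number. The proof bounds the size of an approximate countermodel. It combines a version of hypergraph containers [5, 21] with random sampling and a gradual way of closing cycles.

We assume familiarity with the basic notions of DLs.

## 2 The logic $\mathcal{ALCSCC}^{++}$ and its fragments

Constraints are written in QFBAPA [15]. *Set terms* are built from set variables, $\emptyset$ and the universe $\mathcal U$ by Boolean operations. An *atom* is a linear inequality over cardinalities of set terms, or a condition that a positive integer, its *modulus*, divides such a linear expression. Numbers are written in binary. A *constraint* is a Boolean combination of atoms, and $s\subseteq t$ abbreviates $|s\cap t^c|\le 0$.

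The concepts of $\mathcal{ALCSCC}^{++}$ [3] are built from concept names by Boolean operations and by $\mathit{sat}(\varphi)$, where $\varphi$ is a constraint whose set variables are role names and concepts. All interpretations are finite. An element $d$ of $\mathcal I$ belongs to $\mathit{sat}(\varphi)$ if $\varphi$ holds when $\mathcal U$ is the domain, each concept $C$ is $C^{\mathcal I}$, and each role $r$ is the set $r(d)$ of $r$-successors of $d$.

A *knowledge base* (KB) $\mathcal K$ is a finite set of concept inclusions (CIs). Nominals are concept names $A$ with $|A|=1$, so ABoxes are covered, as are ECBoxes. We write $\mathcal K\models q$ if the Boolean UCQ $q$ has a match in every model of $\mathcal K$. A model without a match is a *countermodel*. Throughout, $k\ge1$ bounds the number of variables in each CQ of $q$.

**Definition 1.** A constraint is *global* if it mentions no role. It is *local* if every set term whose cardinality it takes is contained in the union of the roles. It is *unmixed* if it is a Boolean combination of local and global constraints. It is *Horn* if it is a Boolean combination of global constraints, divisibility atoms, and constraints
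$$T\cap r_1\cap\dots\cap r_i\subseteq s\qquad\text{and}\qquad |T\cap r_1\cap\dots\cap r_i|\ge N ,$$
where $i\ge0$, the term $T$ mentions no role, and $r_1,\dots,r_i,s$ are roles. A KB is unmixed, or Horn, if all its constraints are.

KBs consisting of an $\mathcal{ALCSCC}$ TBox, ABox and ECBox are unmixed.

**Definition 2.** A *schema* is a constraint over role variables and concept variables. An *instance* substitutes role names and concepts for these variables, and relativizes the universe and all sets to some concept. A schema is unmixed, or Horn, if it is equivalent to a constraint of that form.

The *base logic* $\mathcal B$ is $\mathcal{ALCOQ}$ with the additional concepts $\mathit{sat}(C\cap r\subseteq s)$ and $\mathit{sat}(C\cap r\cap s\subseteq\emptyset)$. For a set $\Gamma$ of schemas, $\mathcal B(\Gamma)$ also allows $\mathit{sat}(\varphi)$ for all instances $\varphi$ of schemas in $\Gamma$.

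The constraints of $\mathcal B$ are both unmixed and Horn, and both properties pass from schemas to their instances.

**Example 3.** The schema $\mathcal U\subseteq\rho$ ("all") is Horn. It is not unmixed. Otherwise, for two numbers $a<b$, the pairs $(|\rho|,|\mathcal U|)=(a,a)$ and $(b,b)$ would satisfy the same local and global atoms, and then so would $(a,b)$. The schema $|\rho\cap X|=|\rho\cap X^c|$ is local. It is not Horn, because a Horn constraint cannot notice when two large counts are shifted by a common multiple of its moduli while the concept sizes stay fixed. For the same two reasons, $2|\rho|>|\mathcal U|$ ("most") is neither unmixed nor Horn.

By naming subconcepts, we bring $\mathcal K$ and $q$ into *normal form* in polynomial time. The query then uses only names, and $\mathcal K$ consists of Boolean conditions on concept names and of definitions $A\equiv\mathit{sat}(\varphi)$, where $\varphi$ is an atom over names.

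A *type* is a set of concept names and a *colour* is a set of role names. Every element has a type, and $d$ *sees* $e$ in the colour $\{r\mid e\in r(d)\}$. The *size vector* $g$ of an interpretation gives the number $g(\tau)$ of elements of each type $\tau$. The *count vector* $n$ of $d$ gives the number $n(\tau,p)$ of elements of type $\tau$ that $d$ sees in colour $p$. Its *local part* $\ell$ is its restriction to colours $p\ne\emptyset$. The vector $n$ determines $g$ and the truth of all atoms at $d$. Hence each type has a Presburger-definable set of *correct* count vectors, and an interpretation is a model iff the count vector of every element is correct for its type.

We use two facts from arithmetic.

- **(F1)** Presburger arithmetic is decidable and has effective quantifier elimination, given divisibility atoms. Its definable subsets of $\mathbb N^s$ are the finite unions of sets $v_0+\mathbb Nv_1+\dots+\mathbb Nv_i$ with $v_0,\dots,v_i\in\mathbb N^s$ [12].
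- **(F2)** Let $A$ be an integer matrix with $m$ rows, each of 1-norm at most $a$. Every solution of $Ax=b$ over $\mathbb N$ is the sum of one solution of this system and some solutions of $Ax=0$, all over $\mathbb N$ and of 1-norm at most $(1+a+\|b\|_\infty)^m$. This is Pottier's bound [17] applied to the matrix $(A\mid -b)$.

## 3 Decidable querying for unmixed and Horn constraints

We first make countermodels sparse, then isolate an exponentially large core, and finally treat the remaining elements by an elimination procedure.

### 3.1 Folding

A *network* is a finite set $V$ with partial successor maps $v\mapsto v\cdot j$, for $j$ in a finite index set $J$. Words $u\in J^*$ are *addresses*, and $\langle\rangle$ is the empty one. The following construction is a variant of the loosening of [3] and of the blocking used in [13].

The *folding* of $V$ has the nodes $(i,v,u)$ with $i\in\mathbb Z_{k+1}$, $|u|\le k$ and $v\cdot u$ defined. Such a node *represents* $v\cdot u$. If $v\cdot uj$ is defined, the $j$-successor of this node is $(i+1,v,uj)$ when $|u|<k$, and it is $(i+1,v\cdot j',u'j)$ when $u=j'u'$ has length $k$. Different indices give different successors, and no node $(i,v,\langle\rangle)$ is a successor.

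**Lemma 4.** *Let $H$ be a connected directed graph with at most $k$ vertices and edges labelled by indices. Let $\pi$ map $H$ into the folding of $V$, with $\pi(y)=\pi(x)\cdot j$ for every edge $(x,j,y)$. Then there are $v\in V$ and addresses $u_x$ of length less than $k$ such that $\pi(x)$ represents $v\cdot u_x$, and $u_y=u_xj$ for every edge $(x,j,y)$. If $\pi(x)=(i,v',\langle\rangle)$, then $v=v'$ and $u_x=\langle\rangle$.*

*Proof.* Assign integer heights with minimum $0$ so that the edges of a spanning tree go up by one. All heights are below $k$. Along any edge, the height difference is congruent to $1$ modulo $k+1$, so it equals $1$.

Say that $x$ is *anchored at* $v$ if $\pi(x)=(i,v',u'u_x)$, where $|u_x|$ is the height of $x$ and $v'\cdot u'=v$. For an edge $(x,j,y)$, the definition of successors shows that $x$ is anchored at $v$ iff $y$ is, and that then $u_y=u_xj$. A vertex of height $0$ is anchored at the node that its image represents. By connectivity, all vertices are anchored at that node. The last assertion follows from the definition of anchoring. ∎

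### 3.2 Sparse countermodels

Let $\mathcal K$ be unmixed or Horn. Let $M$ be the product of its moduli, and let $K\ge1$ bound the thresholds $N$ in its Horn constraints.

**Lemma 5.** *There is an exponentially bounded $D\ge1$ such that every model can be turned, by deleting role edges, into a model of the following kind. Each element $d$ has a* default *colour $\delta_d(\tau)$ for each type $\tau$. It sees every element of type $\tau$ in a colour containing $\delta_d(\tau)$, and altogether there are at most $D$* exceptions *for which this containment is strict. In the unmixed case all defaults are empty.*

*Proof.* We treat each $d$ separately and preserve the truth of every atom at $d$.

In the unmixed case, use slack variables to write the truth values of the local atoms as linear equations in the local part $\ell$. For a divisibility atom, record the actual remainder. The system has polynomially many rows, so (F2) gives a solution $\ell'\le\ell$ of exponential norm. Delete links accordingly.

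In the Horn case, let $\delta_d(\tau)$ be the intersection of the colours in which $d$ sees elements of type $\tau$. If $p\neq\delta_d(\tau)$ and $n(\tau,p)\ge K+M$, recolour a multiple of $M$ of these elements to $\delta_d(\tau)$, leaving between $K$ and $K+M-1$ of them. Global and divisibility atoms are unaffected. Every old colour still occurs, and every new one is an intersection of old colours for the same type, so inclusions keep their truth values. A set $T\cap r_1\cap\dots\cap r_i$ can only shrink, and if it does, it retains at least $K$ elements. ∎

Put $L=D+K+1$. Write $g\approx g'$ if the two vectors satisfy the same global atoms, are congruent modulo $M$, and in each coordinate are equal or both at least $L$. Defaults and at most $D$ exceptions, given by their types and colours, determine a count vector once the size vector is known. The following holds by inspection of the atoms.

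> (∗) If $g\approx g'$, then the count vectors obtained from $g$ and from $g'$ are correct for the same types.

A *plan* is a pair $(g_0,h)$ of vectors over $\mathbb N$, with $g_0\ne0$, such that:

- $h\equiv0\pmod M$, and $g_0(\tau)\ge L$ whenever $h(\tau)>0$;
- for each global atom $a\cdot g\ge b$, we have $a\cdot h\ge0$ if $g_0$ satisfies the atom, and $a\cdot h\le0$ otherwise.

Thus $g_0+\lambda h\approx g_0$ for all $\lambda\in\mathbb N$.

**Lemma 6.** *For every $g\neq0$ there is a plan with exponentially bounded entries such that $g_0\approx g$, and $g_0(\tau)=g(\tau)$ whenever $h(\tau)=0$.*

*Proof.* Write $g=g_1+My$, where $y(\tau)=0$ if $g(\tau)<L$, and $L\le g_1(\tau)<L+M$ otherwise. With slack variables, the truth values of the global inequalities become polynomially many equations in the $y(\tau)$ of the second kind. By (F2), $y$ is the sum of a small solution $y_0$ and small homogeneous solutions. Put $g_0=g_1+My_0$. For each $\tau$ with $y(\tau)>y_0(\tau)$, pick one of these homogeneous solutions that is positive at $\tau$. Let $h$ be $M$ times their sum. ∎

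### 3.3 The decision procedure

Fix a plan. The types with $h(\tau)>0$ are *free*. The *core* is a set containing $g_0(\tau)$ elements of every other type $\tau$. A *label* consists of:

- a type;
- defaults, which are empty in the unmixed case;
- at most $D$ exceptions, each of which is either a core element with a colour, or a *demand* $(\tau,p)$ for some element of the free type $\tau$ in colour $p$;
- a colour $\mathit{in}(c)$ for each core element $c$, which records a link from $c$.

The colour of an exception must strictly contain the default, and the count vector obtained from $g_0$ must be correct for the type. A *core labelling* gives each core element a label of its type.

In a *labelled network*, every node has a label of free type and has, for its $j$-th demand $(\tau,p)$, a $j$-successor of type $\tau$. The network is *complete* if every free type occurs in it and, for every demand $(\tau,p)$ of a core element $c$, some node has type $\tau$ and $\mathit{in}(c)=p$.

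A *sketch* for a CQ of $q$ maps each variable $x$ to a core element or a free type $\sigma(x)$. In the second case $x$ is called free and has to be matched by a node of type $\sigma(x)$. The sketch also *marks* some role atoms $r(x,y)$ with $y$ free. The atoms translate into the following conditions.

1. $A(x)$: the type of $x$ contains $A$.
2. $r(x,y)$ with $y$ in the core: the label of $x$ gives $\sigma(y)$ a colour containing $r$.
3. $r(x,y)$ unmarked, with $y$ free: the default of $x$ for $\sigma(y)$ contains $r$.
4. $r(x,y)$ marked, with $x$ in the core: the label of $y$ has $r\in\mathit{in}(\sigma(x))$.
5. $r(x,y)$ marked, with $x$ free: $y$ is the successor of $x$ for a demand whose colour contains $r$.

Except for (5), each condition concerns the label of a single variable. A sketch is *live* if the core labelling satisfies the conditions on its core variables. The other conditions split into *tests*, one for each component of the free variables under the atoms of kind (5).

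**Lemma 7.** *$\mathcal K\not\models q$ iff there are an exponentially bounded plan, a core labelling and a complete labelled network such that every live sketch has a test with no match in the network.*

*Proof.* Apply Lemmas 5 and 6 to a countermodel. Its elements of non-free types form the core and the others form the network. Each element gets the label describing it, which is correct by (∗). If all tests of a live sketch had matches, these would combine into a match of $q$.

Conversely, for large $\lambda$ we can replace each node by at least $D$ copies so that, together with the core, the size vector is $g_0+\lambda h$. Give every element the defaults and core exceptions of its label. Realize each demand by a copy of the corresponding successor or, for a core element, by a copy of the node provided by completeness. Use different copies for different demands. By (∗) this is a model. A match of $q$ in it would give a live sketch all of whose tests have matches: mark the atoms with a free target that are not satisfied by default. ∎

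**Theorem 8.** *CQ and UCQ entailment are 2ExpTime-complete for unmixed KBs and for Horn KBs. In particular, this holds for $\mathcal{ALCSCC}$ with ECBoxes.*

*Proof.* There are exponentially many tests, and plans and labels have descriptions of exponential length. So we can enumerate all plans, all core labellings, and all sets $\mathcal F$ of tests that contain a test of every live sketch. Tests are connected, so labelled networks without matches from $\mathcal F$ are closed under disjoint union. It therefore suffices to compute the labels that occur in such networks, and to check completeness.

A *view* is a labelled tree of depth $k$ in which every node above the last level has a child of the right type for each demand. There are doubly exponentially many views. Delete those in which a test from $\mathcal F$ has a match. Then repeatedly delete any view with a subtree at depth one that is not the truncation to depth $k-1$ of a remaining view.

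In a network without matches from $\mathcal F$, the unfoldings of the nodes to depth $k$ are never deleted. Conversely, the remaining views form a network once we choose a witnessing view for each subtree, and each view is then its own unfolding. By Lemma 4, the folding of this network has no match from $\mathcal F$. So the labels we want are the root labels of the remaining views.

Hardness already holds for CQs in $\mathcal{ALCO}$ [16], where finite and unrestricted entailment coincide [13, Corollary 1]. ∎

## 4 Undecidability of all other fragments

We show that a schema that is not unmixed can express "all", and that "all" together with a schema that is not Horn can express "all but one". The latter leads to undecidability.

Fix a schema $Q$ with $m$ role variables, and let $M$ be a common multiple of its moduli. A *region* $c$ is a Venn region of its concept variables, and a colour is now a set of role variables. We regard $Q$ as a predicate on count vectors $n(c,p)$, with unit vectors $e_{c,p}$. Let $|\ell|$ be the vector of the sums $\sum_{p\ne\emptyset}\ell(c,p)$. We say that $\ell$ *fits* $g$ if $|\ell|\le g$, and we then also write $Q(\ell,g)$.

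### 4.1 Recognizing the two classes

Let $T_c(n)$ state that $Q(n)\ne Q(n+Me_{c,\emptyset})$. Let $\Theta$ be the set of triples $(\ell,z,z')$ of nonnegative vectors such that $Q(\ell',|\ell|+z)\ne Q(\ell',|\ell|+z')$ holds for $\ell'=\ell$ but for no other $\ell'\le\ell$.

**Lemma 9.** *(a) If, for every $c$, the size $g(c)$ is bounded on the solutions of $T_c$, then $Q$ is unmixed. (b) $Q$ is unmixed iff $\ell$ is bounded on $\Theta$.*

*Proof.* Suppose the size vectors split into finitely many Presburger-definable classes such that $Q(\ell,g)=Q(\ell,g')$ whenever $g,g'$ are in one class and $\ell$ fits both. Then $Q$ is unmixed. Indeed, by (F1) it is the disjunction, over all classes $G$, of "$g\in G$" and "$Q(\ell,g')$ holds for some $g'\in G$ that $\ell$ fits".

For (a), classify each $g(c)$ by its value if it is within the bound, and by its residue modulo $M$ otherwise. We can then pass from $\min(g,g')$ to both $g$ and $g'$ by adding vectors $Me_{c,\emptyset}$ without changing $Q$.

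For (b), let $b$ bound the norm of $\ell$ on $\Theta$. Classify $g$ by which $\ell$ of norm at most $b$ fit $g$, and by which of these satisfy $Q(\ell,g)$. If $Q(\ell,g)\neq Q(\ell,g')$, then a minimal $\ell_0\le\ell$ with this property gives a triple in $\Theta$. So $g$ and $g'$ lie in different classes. Conversely, if $Q$ is unmixed, then as in Lemma 5 every $\ell$ lies above a bounded $\ell'$ that satisfies the same local atoms. Hence $\ell$ is bounded on $\Theta$. ∎

Call $Q$ *stable* if there is $K\ge M$ such that
$$Q(n)=Q(n-Me_{c,p}+Me_{c,p\cap p'})\qquad\text{whenever } n(c,p)\ge K\text{ and }n(c,p')\ge1 .$$
We call such a change of $n$ a *move*.

**Lemma 10.** *Every stable schema is Horn.*

*Proof.* We may take $K\ge2M$ to be a multiple of $M$. Then a colour that occurs still occurs after any move. Put $\theta_0=1$ and $\theta_{i+1}=2^m(\theta_i+2^m(m+2)K)$. The *profile* of $n$ records, for each region $c$:

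- the residues of all $n(c,p)$ modulo $M$;
- the numbers $u(o)=\sum_{p\supseteq o}n(c,p)$, truncated at $\theta_{2^m+1}$;
- the *closure*, which is the set of intersections of one or more occurring colours.

A colour $o$ is in the closure iff $u(o)\ge1$ and $c\cap\bigcap o\not\subseteq\rho$ for every role variable $\rho\notin o$. So there are finitely many profiles, each defined by a Horn constraint. We show that vectors $n,n'$ with equal profiles and equal size vectors can be moved to a common vector. Then $Q$ is a disjunction of profiles, each conjoined with a global constraint given by (F1).

Consider one region. For some $i\le2^m$, no $u(o)$ lies in $[\theta_i,\theta_{i+1})$. Call $o$ *small* if $u(o)<\theta_i$, and *large* otherwise. The small colours are closed upwards, so by Möbius inversion $n$ and $n'$ agree on them. Let $\Lambda$ be the set of large colours in the closure. Other large colours do not occur.

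Each $o\in\Lambda$ is contained in a colour $p$ with count at least $\theta_{i+1}/2^m$, and this $p$ lies in $\Lambda$. We can descend from $p$ to $o$ in at most $m$ steps, each time intersecting with an occurring colour. Move $(m+1)K$ elements along the first step, $mK$ along the second, and so on. This stays within $\Lambda$, and only the count of $p$ decreases. The counts of these source colours are large enough to do this for every $o\in\Lambda$. Afterwards all colours in $\Lambda$ have count at least $K$.

If $\Lambda\ne\emptyset$, it has a least element $\bot$. Move every other colour of $\Lambda$ to $\bot$ until its count lies in $[K-M,K)$. These counts are now determined by their residues, and the count of $\bot$ is determined by the size of the region. So $n$ and $n'$ have led to the same vector. ∎

### 4.2 Gadgets

We consider three properties of an element $d$:
$$\mathsf{Eq}(B_1,B_2):\ |B_1|=|B_2|,\qquad \mathsf{All}(r,B):\ B\subseteq r(d),\qquad \mathsf{Almost}(r,B):\ |B\setminus r(d)|\le1 .$$

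**Definition 11.** A *gadget* for such a property is a concept $G$ with finitely many CIs, possibly using fresh names, that satisfies two conditions.

- *Soundness.* In every model of the CIs, all elements of $G$ have the property.
- *Completeness.* Every interpretation of the old names can be extended to a model of the CIs in which all old elements with the property belong to $G$. The extension may interpret the fresh names and add elements, but it does not change the extension of any old name.

Our gadgets use pairwise disjoint concept names called *blocks*, each assigned to a region. A *probe* is an instance of $Q$ relativized to a union of blocks, with fresh roles and with the concept variables interpreted according to these regions.

The base logic can say that a block has exactly, or at least, a given number of elements. It can also say that a role is empty on a block, or that two roles agree on a block. So we can prescribe that a probe sees the $s$-successors in a block in colour $p$ and the rest of the block in colour $\emptyset$. We express $T_c$ by two probes with the same roles, the second of which has an extra block of $M$ elements in region $c$ and colour $\emptyset$. None of these conditions is affected by adding elements outside the concept names involved. Hence gadgets with different fresh names can be nested and combined.

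A gadget cannot directly forbid unwanted solutions. Instead it exhibits so many solutions that no others can exist, using the next lemma.

**Lemma 12.** *(a) There is $H$ such that, for all $n$ and $v$, at most $H$ integers $j$ satisfy $Q(n+jv)\ne Q(n+(j+M)v)$.*

*(b) Let $\mathcal S$ be a family of subsets of $\mathbb N$, each of size at most $H$, whose union is infinite. There are $h\ge1$ and $K$ such that no member has more than $h$ elements $\ge K$, while for every $K'$ some member has $h$ elements $\ge K'$.*

*Proof.* (a) The divisibility atoms agree at $j$ and $j+M$, and each inequality changes its truth value at most once along the line. (b) Take the largest $h$ with the second property. ∎

**Lemma 13.** *If $Q$ is not unmixed, then $\mathcal B(\{Q\})$ has a gadget for $\mathsf{All}$.*

*Proof.* By Lemma 9(a), there is a region $c$ such that $g(c)$ is unbounded on the solutions of $T_c$.

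*Case 1: $n(c,\emptyset)$ is bounded on these solutions.* Then $n(c,p)$ is unbounded for some $p\ne\emptyset$. Let $a$ be the largest number such that $n(c,p)$ is unbounded on the solutions with $n(c,\emptyset)=a$. There is $K$ such that every solution with $n(c,p)\ge K$ has $n(c,\emptyset)\le a$.

Take one unconstrained block for each region, and two more blocks in region $c$. The first has exactly $a$ elements, all of colour $\emptyset$. The second is a block $Y\supseteq B$, in which the $s$-successors have colour $p$ and the other elements have colour $\emptyset$. Require $T_c$, at least $K$ $s$-successors in $Y$, and $B\cap s\subseteq r$.

Then $n(c,\emptyset)\le a$, which forces $Y\subseteq s(d)$ and proves soundness. For completeness, realize a solution with $n(c,\emptyset)=a$ and $|Y|=n(c,p)\ge\max(K,|B|)$.

*Case 2: $n(c,\emptyset)$ is unbounded.* We first construct a gadget for $\mathsf{Eq}$. Apply Lemma 12 to the sets $S_n=\{j\in\mathbb N\mid T_c(n+je_{c,\emptyset})\}$ to obtain $h$ and $K$. Take one unconstrained block for each region. All probes use the same roles, so these blocks define one vector $n$. Take further nonempty blocks $Z_1,\dots,Z_h$ with $|Z_1|\ge K$. These blocks, $B_1$ and $B_2$ are placed in region $c$ with colour $\emptyset$. We do not require $B_1$ and $B_2$ to be disjoint from each other.

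For $i=1,2$ and $1\le t\le h$, require $T_c$ on the union of the unconstrained blocks with $B_i,Z_1,\dots,Z_t$. For each $i$, the $h$ numbers $|B_i|+|Z_1|+\dots+|Z_t|$ are distinct elements $\ge K$ of $S_n$, so they are all such elements. Comparing the least ones gives $|B_1|=|B_2|$. For completeness, take an $n$ such that $S_n$ has $h$ elements $\ge K+|B_1|+1$, and choose the sizes of the $Z_t$ accordingly.

By Lemma 9(b) and (F1), $\Theta$ contains a ray $\{\theta_0+t\theta_1\mid t\in\mathbb N\}$ along which some coordinate of $\ell$ grows. Take blocks $Y_{c',p}$, $Z_{c'}$ and $Z'_{c'}$ for the coordinates of $(\ell,z,z')$. Using $\mathsf{Eq}$, disjoint unions and blocks of fixed size, we require that their sizes form a point of this ray, where $t$ is the size of a further block.

In $Y_{c',p}$ the $s$-successors have colour $p$. All other elements have colour $\emptyset$. Require that the probe on the blocks $Y,Z$ and the probe on the blocks $Y,Z'$ have different truth values. Both have the same local part $\ell'\le\ell$. By the definition of $\Theta$, the requirement holds iff $\ell'=\ell$, that is, iff $s(d)$ contains every $Y_{c',p}$. Finally, require that $B$ is contained in the growing block and that $B\cap s\subseteq r$. This is sound, and choosing $t$ large shows completeness. ∎

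**Lemma 14.** *If $Q\in\Gamma$ is not stable and $\mathcal B(\Gamma)$ has a gadget for $\mathsf{All}$, then it has a gadget for $\mathsf{Almost}$.*

*Proof.* Some $c,p,p'$ violate stability for arbitrarily large $K$. Put $o=p\cap p'$, so that $o\ne p$. For a count vector $w$ and a number $t$, define
$$n_{w,t}(j)=w+e_{c,p'}+j\,e_{c,p}+(t+M-j)\,e_{c,o},$$
$$S_{w,t}=\{0\le j\le t\mid Q(n_{w,t}(j))\ne Q(n_{w,t}(j+M))\}.$$
The union of these sets is infinite, so Lemma 12 provides $h$ and $K$.

With $\mathsf{All}$, a probe can give a whole block any prescribed colour. Take one block for each pair of a region and a colour, and give it this region and colour in all probes. The sizes of these blocks define $w$. In region $c$, take also a block $Y\supseteq B$, a singleton $\{z\}$, nonempty blocks $Z_2,\dots,Z_h$, a block $Z_\infty$, and a block of $M$ elements. Put $t=|Y|+|Z_2|+\dots+|Z_h|+|Z_\infty|$. Probes come in pairs that differ only in giving the last block the colour $o$ or $p$. We require the two probes of each pair to have different truth values.

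For each $1\le i\le h$, one pair gives $z$ the colour $p'$, the blocks $Y,Z_2,\dots,Z_i$ the colour $p$, and the other $Z$-blocks the colour $o$. It states that $j_i=|Y|+|Z_2|+\dots+|Z_i|$ belongs to $S_{w,t}$.

One more pair uses two disjoint fresh roles $s,s'$. In $Y'=Y\cup\{z\}$ we require exactly one $s'$-successor and at least $K$ $s$-successors. All $Z$-blocks have colour $o$. On $Y'$, the roles in $o$ hold everywhere, those in $p\setminus o$ agree with $s$, those in $p'\setminus o$ agree with $s'$, and the others are empty. Thus the $s'$-successor has colour $p'$, the $s$-successors have colour $p$, and the rest of $Y'$ has colour $o$. This pair states that $j=|Y'\cap s(d)|$ belongs to $S_{w,t}$. Finally, we require $B\cap s\subseteq r$.

We have $K\le j\le|Y|=j_1<\dots<j_h$. By the choice of $h$ and $K$, this forces $j=j_1$. So $s(d)$ misses only one element of $Y'$, which proves soundness.

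For completeness, choose $w,t$ such that $S_{w,t}$ has $h$ elements $\ge\max(K,|B|)$, and size the blocks accordingly. Let $s'(d)$ consist of the element of $B\setminus r(d)$, or of $z$ if there is none. Let $s(d)$ be the rest of $Y'$. ∎

### 4.3 The dichotomy

Let $q_\triangle=r(x,y)\wedge r(y,z)\wedge r'(x,z)$.

**Lemma 15.** *If $\mathcal B(\Gamma)$ has a gadget for $\mathsf{Almost}$, then entailment of $q_\triangle$ from $\mathcal B(\Gamma)$ KBs is undecidable.*

*Proof.* It is undecidable whether a given finite tiling system tiles some square torus [14]. Take disjoint concept names $A_{ij}$ for $i,j\in\mathbb Z_2$, and an individual $a$ in $A_{00}$. Require that every element $d$ of $A_{ij}$:

- carries exactly one tile;
- has exactly one $r$-successor $f_1(d)$ in $A_{i+1,j}$, whose tile is horizontally compatible with that of $d$;
- has exactly one $r$-successor $f_2(d)$ in $A_{i,j+1}$, whose tile is vertically compatible with that of $d$;
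- belongs to a gadget for $\mathsf{Almost}(r',A_{i+1,j+1})$.

In a countermodel, $f_1f_2(d)$ and $f_2f_1(d)$ both lie in $A_{i+1,j+1}\setminus r'(d)$, so they coincide. By finiteness, $f_1^N$ and $f_2^N$ are idempotent for some $N\ge1$. Both fix $d=f_1^Nf_2^N(a)$. The tiles of the elements $f_1^if_2^j(d)$ therefore tile the $N\times N$ torus.

Conversely, take a tiled torus, which we may assume to have even side length. Interpret $A_{ij}$ by the parities of the coordinates, and $r$ by the steps $f_1,f_2$ to the right and upwards. For $d\in A_{ij}$ put $r'(d)=A_{i+1,j+1}\setminus\{f_1f_2(d)\}$. Two $r$-steps lead from $d$ to $f_1f_2(d)$ or into $A_{ij}$, so $q_\triangle$ has no match. Completeness of the gadgets extends this to a model without changing $r$ or $r'$. ∎

**Theorem 16.** *Let $\Gamma$ be a finite set of schemas. If all its members are unmixed, or all are Horn, then CQ and UCQ entailment in $\mathcal B(\Gamma)$ are 2ExpTime-complete, also in the presence of ECBoxes. Otherwise, entailment of the fixed query $q_\triangle$ is undecidable, even without ECBoxes. It is decidable which case applies.*

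*Proof.* In the first case, replace each schema by an equivalent constraint of the required form and apply Theorem 8. The lower bound given there uses only $\mathcal{ALCO}$. In the second case, one schema is not unmixed and one is not Horn, so Lemmas 10, 13, 14 and 15 apply.

The condition in Lemma 9(b) is a Presburger sentence, and so is stability. It remains to see that every Horn schema $Q$ is stable. If it were not, Lemmas 13–15 would give undecidability for $\Gamma=\{Q,\ \mathcal U\subseteq\rho\}$, contradicting Theorem 8. ∎

## 5 Decidable querying up to a tolerance

The reduction above depends on single links being present. We now show that some such dependence is unavoidable. Let $\mathcal K$ be an arbitrary $\mathcal{ALCSCC}^{++}$ KB, with $\mathcal K$ and $q$ in normal form.

**Definition 17.** An *$\varepsilon$-thinning* of an interpretation is obtained as follows. For each element $d$, type $\tau$ and colour $p\ne\emptyset$, delete the role edges from $d$ to at most an $\varepsilon$-fraction of the elements of type $\tau$ that $d$ sees in colour $p$. Concept names are left unchanged. The query $q$ is *$\varepsilon$-robustly entailed* if it has a match in every $\varepsilon$-thinning of every model of $\mathcal K$.

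Counts below $1/\varepsilon$ cannot be changed by thinning, so ordinary DL reasoning is unaffected when $\varepsilon$ is small. Statistical reasoning with some slack also survives. If two referees have each read 60% of a nonempty set of submissions, then they have read a common one, and this is entailed $\varepsilon$-robustly for every $\varepsilon<1/6$.

An *$\varepsilon$-template* is a finite interpretation whose elements can be given positive integer weights with the following property. Let $g(\tau)$ be the total weight of type $\tau$. For every element $v$ there is a count vector $n_v$ with size vector $g$ that is correct for the type of $v$. Moreover, for all $\tau$ and $p\ne\emptyset$, the elements of type $\tau$ that $v$ sees in colour $p$ have total weight at least $(1-\varepsilon)n_v(\tau,p)$. For rational $\varepsilon$, being an $\varepsilon$-template is decidable by (F1).

**Lemma 18.** *If some $\varepsilon$-template has no match of $q$, then $q$ is not $\varepsilon$-robustly entailed.*

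*Proof.* Replace each element by as many copies as its weight. Link each copy of $v$, in colour $p$, to $\lceil(1-\varepsilon)n_v(\tau,p)\rceil$ copies of elements of type $\tau$ that $v$ sees in colour $p$. The result maps homomorphically to the template, so it has no match. It is an $\varepsilon$-thinning of the model obtained by adding arbitrary further links until every copy of $v$ has count vector $n_v$. ∎

We will show that every countermodel yields such a template of computably bounded size.

### 5.1 Two finiteness lemmas

The first lemma lets us work with boundedly many count vectors.

**Lemma 19.** *Given a Presburger-definable set $S$ of pairs $(\ell,g)$ and a rational $\varepsilon>0$, one can compute $N$ with the following property. For each $g$, the set $S_g=\{\ell\mid(\ell,g)\in S\}$ has a subset $F$ of size at most $N$ such that every $\ell\in S_g$ has some $\ell^*\in F$ with $\ell^*\le(1+\varepsilon)\ell$.*

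*Proof.* For fixed $N$ the claim is a Presburger sentence, so it suffices to show that $N$ exists. By (F1), $S_g$ is a bounded union of images of sets $\{\lambda\in\mathbb N^s\mid P\lambda=b\}$ under affine maps with nonnegative coefficients. Only $b$ depends on $g$. It suffices to prove the claim for these sets, uniformly in $b$.

We use a proximity argument as in [10]. There is $\kappa>0$, depending only on $P$, such that if a solution $\lambda\in\mathbb N^s$ exists, then every real solution $x\ge0$ is within distance $\kappa$ of a solution in $\mathbb N^s$ in every coordinate. To see this, write $x-\lambda$ as a nonnegative combination of at most $s$ primitive integer kernel vectors of minimal support that agree with $x-\lambda$ in sign, and round the coefficients down. Choose $\kappa$ to work also after deleting columns of $P$.

Fixing the coordinates that are below $2\kappa/\varepsilon$ leaves boundedly many systems of the same form. So we only need to treat solutions $\lambda$ all of whose coordinates are at least $2\kappa/\varepsilon$.

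The polyhedron $\{x\ge0\mid Px=b\}$ has at most $2^s$ vertices, and $\lambda$ is coordinatewise at least some convex combination of them. Round its coefficients down to multiples of $1/R$, for a fixed integer $R\ge2\cdot4^s/\varepsilon$, and add the deficit to the largest coefficient. This gives a real solution $x\le(1+\varepsilon/2)\lambda$, taken from a set of bounded size. For each such $x$, put one integer solution within distance $\kappa$ into $F$. That solution is at most $(1+\varepsilon)\lambda$. ∎

The second lemma covers an arbitrary family of sets by boundedly many *containers*. Its error may depend on the number of containers, as in the strong regularity lemma [1].

**Lemma 20.** *Given $k$, a rational $\gamma\in(0,1)$ and a computable function $f$ from positive integers to positive rationals, one can compute $a_0$ with the following property. For every finite probability space $(\Omega,\mu)$ and every family $\mathcal X$ of subsets of $\Omega$, there are $a\le a_0$ sets $C_1,\dots,C_a$ such that:*

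1. *every $X\in\mathcal X$ satisfies $\mu(X\setminus C_i)\le\gamma$ for some $i$;*
2. *for each $i$, the $k$-tuples over $C_i$ that are contained in no member of $\mathcal X$ have product measure at most $f(a)$.*

*Proof.* Let $G\subseteq\Omega^k$ be the set of tuples contained in no member. Call $U\subseteq\Omega$ *$\delta$-good* if $\mu^k(G\cap U^k)\le\delta$. Put $\beta=\gamma^2/4$.

We first show that, for each $\delta>0$, there are computably boundedly many $\delta$-good sets such that every $X\in\mathcal X$ has $\mu(X\setminus U)\le\beta$ for one of them. Put $\theta=\beta^k\delta$. For a partition of $\Omega$, let $\bar G$ be the average of the indicator of $G$ over products of cells. By weak regularity [11], some partition with at most $2^{1/\theta^2}$ cells satisfies
$$\Big|\mu^k(G\cap S^k)-\int_{S^k}\bar G\,\Big|\le\theta\qquad\text{for all }S\subseteq\Omega .$$
Indeed, refining a partition by a violating set $S$ raises $\|\bar G\|_2^2\le1$ by more than $\theta^2$. Given $X$, let $U$ be the union of the cells in which $X$ has relative measure at least $\beta$. Then $\mu(X\setminus U)\le\beta$, and since $G\cap X^k=\emptyset$,
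$$\mu^k(G\cap U^k)=\int_{U^k}\bar G\le\beta^{-k}\int_{X^k}\bar G\le\delta .$$

Now maintain a list of sets, each with a depth, starting from $\Omega$ at depth $0$. Let $a$ be the current length of the list. If every listed set has an $f(a)$-good subset that misses measure at most $\gamma/2$ of it, output these subsets. Otherwise, replace an offending set $C$ by the sets $C\cap U$, with $U$ as above for $\delta=f(a)$, and give them the next depth.

Each new set is $f(a)$-good, so its measure is less than $\mu(C)-\gamma/2$. Hence depths never exceed $2/\gamma$. At all times, every $X$ has $\mu(X\setminus C)\le i\beta\le\gamma/2$ for some listed $C$ of some depth $i$. So the output satisfies (1) and (2).

Each step replaces one entry by computably boundedly many entries of greater depth, and the depth is bounded. The possible evolutions of the list of depths thus form a computable, finitely branching tree with no infinite branch. By König's lemma this tree is finite, and we can compute $a_0$ from it. ∎

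### 5.2 Templates of bounded size

The idea is to sample a bounded set of targets for the dense links. Sampling alone is not enough, since an element can have arbitrarily long chains of successors, and some of these may miss the sample. We therefore redirect each chain, at regular intervals, to one of boundedly many representatives. An abrupt switch could create a match, so we switch the sample points one group at a time. The containers ensure that the intermediate stages create no match.

**Proposition 21.** *Given $\mathcal K$, $q$ and a rational $0<\varepsilon\le1/7$, one can compute a bound such that, if $\mathcal K\not\models q$, some $7\varepsilon$-template within this size bound has no match of $q$.*

*Proof.* Let $\mathcal I$ be a countermodel with size vector $g$. Here "bounded" always means bounded by a computable function of $\mathcal K$, $q$, $\varepsilon$ and the stated parameters, independently of $\mathcal I$.

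**Step 1: separating scales.** Apply Lemma 19 to the correct count vectors of each type. We obtain a bounded set $F$ of count vectors with size vector $g$, and for each element $d$ a vector $n_d\in F$ that is correct for its type. For $p\ne\emptyset$, the element $d$ sees at least $(1-\varepsilon)n_d(\tau,p)$ elements of type $\tau$ in colour $p$.

For any rational $\eta\in(0,1]$, Steps 2–4 construct an interpretation $\mathcal T$ of size at most $B(\eta)$, where $B$ is computable. Put $\eta_0=1$ and $\eta_{i+1}=\min(\eta_i/2,\ \varepsilon/(2B(\eta_i)))$. There are boundedly many ratios $1/g(\tau)$ and $n(\tau,p)/g(\tau)$ with $n\in F$ and $g(\tau)>0$. So for some bounded $i$, none of them lies strictly between $\eta'=\eta_{i+1}$ and $\eta=\eta_i$. We use this $\eta$.

Call a type *large* if $g(\tau)>1/\eta$. The elements of the other types form the *core*, whose size is bounded in terms of $\eta$. If there is no large type, take $\mathcal T=\mathcal I$. Otherwise let $s$ be the number of large types and $Z$ the set of their elements. Let $\mu$ be the distribution on $Z$ that picks a large type uniformly and then an element of it uniformly.

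For large $\tau$ and $p\ne\emptyset$, call $(\tau,p)$ *dense* for $d$ if $n_d(\tau,p)\ge\eta g(\tau)$, and *sparse* if $0<n_d(\tau,p)<\eta g(\tau)$. In the sparse case, fix an element $d\cdot(\tau,p)$ of type $\tau$ that $d$ sees in colour $p$. This makes $\mathcal I$ a network. The *label* of $d$ now consists of its type, the vector $n_d$, and the colours in which $d$ sees the core elements.

**Step 2: containers.** Put $b=\lceil1/\varepsilon\rceil$, $L=(b+2)k$ and $\gamma=\varepsilon\eta/s$. The *view* of $d$ lists the labels of the elements $d\cdot u$ with $|u|\le L$. For $z\in Z$, the *signature* $\mathit{sig}_d(z)$ consists of the view of $d$ and the colours in which these elements $d\cdot u$ see $z$. Let $\Sigma$ be the set of possible signatures. Its size $\kappa$ is bounded in terms of $\eta$.

Give $\Omega=Z\times\Sigma$ the product of $\mu$ and the uniform measure. Apply Lemma 20 to the graphs of the functions $\mathit{sig}_d$, with error $\gamma/\kappa$ and a function $f$ fixed in Step 3. We obtain $a$ containers. Each $d$ has a container $C_d$ such that the set
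$$Z_d=\{z\mid(z,\mathit{sig}_d(z))\in C_d\}$$
has measure at least $1-\gamma$. Choose one *representative* for each occurring pair of a view and a container, and write $d^*$ for the representative of $d$.

**Step 3: sampling.** Draw $m\ge2k$ independent points from $\mu$, divided into $b$ groups of equal size. Points with different indices are treated as different. The *start elements* are the core elements, the sample points, and the elements $d^*\cdot u$ with $|u|=L$. We need two properties.

- **(S1)** Consider the large types and, for each start element or representative $d$, the set $Z_d$ and the sets $\{z\in Z_d\mid z\text{ has type }\tau\text{ and }d\cdot u\text{ sees }z\text{ in colour }p\}$ with $|u|<L$. In every group, the fraction of points in each of these sets is within $\gamma$ of the measure of the set.
- **(S2)** If $k$ different sample points are paired with signatures so that all $k$ pairs lie in one container, then some element of $\mathcal I$ has exactly these signatures on these points.

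The number of sets in (S1) is at most linear in $m$, with coefficients bounded in terms of $a$ and $\eta$. When $d$ is itself a sample point, condition on $d$; this one point changes a fraction by at most $b/m$. By Hoeffding's inequality and a union bound, (S1) holds with probability greater than $1/2$ for a computable $m=m(a)$.

Property (S2) fails with probability at most $a(m\kappa)^kf(a)$. We therefore take $f(a)=1/(2a(m(a)\kappa)^k)$, which depends on $\mathcal I$ only through bounded parameters. Fix a sample with both properties.

**Step 4: the template.** A *state* is a pair $(d,u)$, where $d$ is a start element, $|u|<L$, and $d\cdot u$ is defined. It carries the label of $d\cdot u$, which is also the label of $d^*\cdot u$. Its $j$-successor is $(d,uj)$ if $|uj|<L$, and $(d^*\cdot uj,\langle\rangle)$ if $|uj|=L$, whenever $d\cdot uj$ is defined. To a sample point $w$ in group $i\in\{1,\dots,b\}$, the state assigns

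- (i) the colour in which $d\cdot u$ sees $w$, if $|u|<ik$ and $w\in Z_d$;
- (ii) the colour in which $d^*\cdot u$ sees $w$, if $|u|\ge(i+1)k$ and $w\in Z_{d^*}$;
- (iii) the empty colour otherwise.

Fold this network of states. The *root* of a core element or sample point $d$ is the node $(0,(d,\langle\rangle),\langle\rangle)$. Let $\mathcal T$ consist of the nodes reachable from the roots.

A node has the type of the state it represents, and it sees its $(\tau,p)$-successor in colour $p$. It sees the roots of core elements as the label of its state prescribes, and the roots of sample points as (i)–(iii) prescribe. There are no other edges. All nodes other than roots have large types. The size of $\mathcal T$ is bounded in terms of $\eta$, which defines $B$.

**Step 5: $\mathcal T$ has no match.** Suppose that $\pi$ matches a CQ of $q$ in $\mathcal T$. The role atoms whose target is not mapped to a root are realized by successor edges. They connect the variables into *pieces*. For a piece, Lemma 4 gives a state $(d,u)$ and addresses $u_x$. We claim that there is an element $e$ of $\mathcal I$, equal to $d$ if $u=\langle\rangle$, such that for every variable $x$ of the piece:

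- $e\cdot uu_x$ has the same label as the state represented by $\pi(x)$;
- if $\pi$ uses the root of a sample point $w$, and $\pi(x)$ sees this root in a nonempty colour, then $e\cdot uu_x$ sees $w$ in that colour.

If $u=\langle\rangle$, then clause (ii) is never used in the piece, and $e=d$ works.

If $|u|\ge(b+1)k$, then $e=d^*$ works. The states with $|uu_x|<L$ do not use clause (i). The others have the form $(d^*\cdot u',u'')$ with $u'u''=uu_x$ and $|u''|<k$, so they do not use clause (ii).

In the remaining case, all lengths $|uu_x|$ are below $L$ and differ from each other by less than $k$. So for each sample point $w$, the piece uses at most one of the clauses (i) and (ii). Consider the at most $k$ points $w$ whose root is used by $\pi$ and is seen in a nonempty colour from the piece. Pair each with $\mathit{sig}_d(w)$ or $\mathit{sig}_{d^*}(w)$, according to the clause used. These pairs lie in $C_d=C_{d^*}$. By (S1), at least $m/2\ge k$ sample points lie in $Z_d$, so we can extend them to $k$ pairs in $C_d$ on different points. Now (S2) gives an element $e$ with these signatures. In particular, $e$ has the same view as $d$. This proves the claim.

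Map each variable $x$ to $e\cdot uu_x$, using the data of its own piece. This preserves concept atoms and the atoms realized by successor edges. If $\pi(y)$ is the root of $d$, then the last part of Lemma 4 shows that $y$ is mapped to $d$ itself. So the atoms with target $y$ are preserved as well, by the labels if $d$ is in the core and by the second part of the claim otherwise. We have found a match in $\mathcal I$, which is a contradiction.

**Step 6: weights.** Give weight $1$ to the roots of core elements. Let $\tau$ be large, so that $\eta'g(\tau)\ge1$ by Step 1. Give every node of type $\tau$ that is not a root the weight $\lceil\eta'g(\tau)\rceil$. These nodes weigh at most $2\eta'B(\eta)g(\tau)\le\varepsilon g(\tau)$ in total.

By (S1), the number $m_\tau$ of sample roots of type $\tau$ satisfies $1\le m_\tau\le(1+\varepsilon)m/s$. Distribute the rest of $g(\tau)$ among them as evenly as possible. Since $\varepsilon g(\tau)\ge B(\eta)\ge m_\tau$, each receives at least $(1-2\varepsilon)g(\tau)/m_\tau$. The total weight of every type $\tau$ is now $g(\tau)$.

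Let the node $v$ represent the state $(d,u)$, and put $n_v=n_{d\cdot u}$. We check the template condition for each $(\tau,p)$ with $p\neq\emptyset$ and $n_v(\tau,p)>0$.

- If $\tau$ is not large, $v$ sees the same elements of type $\tau$ as $d\cdot u$ does.
- If $(\tau,p)$ is sparse, then $n_v(\tau,p)\le\eta'g(\tau)$ by Step 1, so the $(\tau,p)$-successor of $v$ is heavy enough.
- If $(\tau,p)$ is dense, put $\nu=n_v(\tau,p)/(s\,g(\tau))$, so that $\gamma\le\varepsilon\nu$. For $e\in\{d,d^*\}$, the points of $Z_e$ of type $\tau$ that $e\cdot u$ sees in colour $p$ have measure at least $(1-2\varepsilon)\nu$. By (S1), they form at least a fraction $(1-3\varepsilon)\nu$ of every group. At most one group $i$ satisfies $ik\le|u|<(i+1)k$. Hence $v$ sees at least $(1-4\varepsilon)\nu m$ roots of type $\tau$ in colour $p$. Their total weight is at least
$$\frac{(1-4\varepsilon)(1-2\varepsilon)}{1+\varepsilon}\,n_v(\tau,p)\ \ge\ (1-7\varepsilon)\,n_v(\tau,p).$$

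Thus $\mathcal T$ is a $7\varepsilon$-template. ∎

**Theorem 22.** *There is an algorithm that takes an $\mathcal{ALCSCC}^{++}$ KB $\mathcal K$, a UCQ $q$ and a rational $\varepsilon\in(0,1)$, always terminates, and outputs a true statement among the following two:*

1. *$\mathcal K\models q$;*
2. *$q$ is not $\varepsilon$-robustly entailed by $\mathcal K$.*

*In particular, it outputs (1) whenever $q$ is $\varepsilon$-robustly entailed, and (2) whenever $\mathcal K\not\models q$.*

*Proof.* Compute the bound of Proposition 21 for $\varepsilon/7$, and search for an $\varepsilon$-template within this bound that has no match of $q$. If there is one, then (2) holds by Lemma 18. If there is none, then (1) holds. ∎

**Corollary 23.** *For rational $\alpha\in[0,1]$, let $\mathcal K_\alpha$ consist of a fixed $\mathcal B$ KB, a fixed ECBox over $\mathcal B$ concepts, and CIs $C_i\sqsubseteq\mathit{sat}(|D_i\cap r_i|\ge\alpha|D_i|)$ with $\mathcal B$ concepts $C_i,D_i$. Then $\inf(\{\alpha\mid\mathcal K_\alpha\models q\}\cup\{1\})$ can be computed to any precision, uniformly in these data and $q$.*

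*Proof.* Let $N\ge1$ bound the thresholds in the number restrictions, written in the form $|C\cap r|\ge N'$, and let $\varepsilon\le1/(N+1)$ be the reciprocal of an integer. An $\varepsilon$-thinning leaves a count $n(\tau,p)$ with $p\ne\emptyset$ unchanged or at least $N$. So it preserves the extensions of all $\mathcal B$ concepts involved, and turns a model of $\mathcal K_\alpha$ into a model of $\mathcal K_{(1-\varepsilon)\alpha}$. The algorithm therefore establishes either $\mathcal K_\alpha\models q$ or $\mathcal K_{(1-\varepsilon)\alpha}\not\models q$. Entailment is monotone in $\alpha$, so trying $\alpha=0,\varepsilon,2\varepsilon,\dots,1$ locates the infimum within $2\varepsilon$. ∎

## 6 Conclusion

We have classified query entailment for all extensions of the base logic $\mathcal B$ by finitely many Presburger schemas. Global constraints never affect decidability. Mixing is compatible with exact query answering only when all schemas are Horn. Once an arbitrarily small tolerance is allowed, queries can be answered in the whole of $\mathcal{ALCSCC}^{++}$, in the sense of Theorem 22.

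Three questions remain. The classification uses the nominals, number restrictions and role constraints of $\mathcal B$, and weaker base logics may admit further decidable fragments. The algorithm of Theorem 22 has no useful complexity bound, because of the iteration in Lemma 20, and we do not know whether an elementary one exists. Finally, our constructions copy elements without copying their incoming links, so they do not extend to counting along inverse roles. It would be interesting to know whether a tolerance restores decidability there as well.
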